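# Exact multi-Skyrmions and phase structure of the $CP^{N-1}$ nonlinear $\sigma$-model with a Dzyaloshinskii-Moriya type interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the chiral $CP^2$ model of Akagi, Amari, Sawado and Shnir to $CP^{N-1}$ by identifying its background field with the annihilation operator of a truncated oscillator. Every polynomial of degree $Q\le N-2$ then gives an exact Skyrmion of charge $Q$, with arbitrary constituent positions, for all values of the two couplings $\mu^2$ and $\nu^2$. For every $N\ge3$ we determine the least energy in each topological sector, and all the minimizers, throughout the coupling plane. The energy of a sector is bounded below exactly when $\mu^2\ge\nu^2\ge1$. For $\mu^2>\nu^2>1$ we also prove that an axially symmetric solution of charge $N-1$ exists. It never minimizes the energy of its sector, and near the solvable line it is unstable to fission.

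## 1 Introduction

Skyrme's description of nuclei as topological solitons [1] has a planar counterpart in chiral magnets, where the Dzyaloshinskii-Moriya (DM) interaction sets the size of the solitons [2]. The continuum theory is a $CP^1$ nonlinear (NL) $\sigma$-model with a Lifshitz invariant and a potential.

This theory is best understood on the solvable line, where the potential is a perfect square. Döring and Melcher [3] showed that an explicit harmonic map of unit charge is a minimizer on a segment of this line. The segment ends at the Bogomol'nyi-Prasad-Sommerfield (BPS) point, where a gauged formulation gives infinitely many exact solutions [4–7]. Ibrahim and Shimizu [8] proved that the Skyrmion is unstable beyond that point. More recently, Ibrahim, Miura, Román and Shimizu [9] found the least energy of every sector along the line. They also proved that, short of the BPS point, the only minimizers are the vacuum and the unit Skyrmion. Off the line, unit-charge minimizers in the plane are treated in Refs. [10–13], and higher-charge minimizers in bounded domains in Ref. [14].

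Akagi, Amari, Sawado and Shnir [15] derived a $CP^2$ analogue from an $SU(3)$ spin system. It has two couplings, $\nu^2$ and $\mu^2$. They obtained exact solutions on the solvable line $\mu^2=\nu^2$, and numerical solutions of charge two for $\mu^2>\nu^2$. They expected a transition for $\mu^2<\nu^2$ and left the phase structure open. Skyrmion crystals in related $CP^2$ models were later found numerically [16, 17].

In this paper we determine that phase structure, in a family of $CP^{N-1}$ models whose $N=3$ member is the model of Ref. [15]. For all $N\ge3$ and $\nu^2>0$ we prove the following.

1. Every polynomial of degree $Q\le N-2$ defines an exact solution of charge $Q$ for all couplings, on or off the solvable line. No constant $SU(N)$ background lets a solvable-line solution of Ref. [15] with a larger charge survive off the line, and only ours reaches $N-2$.

2. The infimum $E_Q$ of the energy in the sector of charge $Q$ is $-\infty$ unless $\mu^2\ge\nu^2\ge1$. In that region,
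$$
E_Q=\begin{cases}2\pi(1-2\nu^{-2})\,Q, & Q\ge0,\\ 2\pi|Q|, & Q<0.\end{cases}\tag{1.1}
$$
The infimum is attained in exactly the following sectors, and we classify the minimizers.

| | $\mu^2=\nu^2$ | $\mu^2>\nu^2$ |
|---|---|---|
| $\nu^2>1$ | $0\le Q\le N-1$ | $0\le Q\le N-2$ |
| $\nu^2=1$ | all $Q\le N-1$ | all $Q\le N-2$ |

3. The exact solutions of charge $N-2$ are linearly stable if and only if $\mu^2\ge\nu^2\ge1$.

4. For $\mu^2>\nu^2>1$ there is a smooth axially symmetric solution of charge $N-1$ with
$$
E_{N-1}<H<E_{N-2}+2\pi. \tag{1.2}
$$
It is unstable when $\mu^2-\nu^2$ is small.

Formula (1.1) has the same form as its $CP^1$ counterpart on the solvable line [9]. Here it holds in a two-dimensional region of couplings, and for large $N$ it is attained by explicit multi-Skyrmions of high charge.

The paper is arranged as follows. Section 2 introduces the model. Section 3 treats the exact solutions and proves statements 1–3. Section 4 proves statement 4, and Sec. 5 lists what remains open.

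## 2 Gauged $CP^{N-1}$ NL$\sigma$-model with an oscillator background

Put $n=N-1\ge2$. A field is a map $[Z]:\mathbb R^2\to CP^n$. We leave the representative $Z\in\mathbb C^N\setminus\{0\}$ unnormalized, so the color field is $\mathfrak n=2ZZ^\dagger/|Z|^2-2/N$. Let $A_1,A_2$ be constant traceless Hermitian matrices, and let $F_{12}=-i[A_1,A_2]$. In the energy unit $8\rho$ of Ref. [15], the Hamiltonian is
$$
H=H_{\rm D}+H_{\rm L}+H_{\rm B}+\nu^2H_{\rm ani}+\mu^2H_{\rm pot}. \tag{2.1}
$$
The five densities are, in order,
$$
\tfrac18{\rm Tr}(\partial_k\mathfrak n\,\partial_k\mathfrak n),\quad
-\tfrac i4{\rm Tr}(A_k[\mathfrak n,\partial_k\mathfrak n]),\quad
-\tfrac12\varepsilon_{jk}\partial_j{\rm Tr}(\mathfrak nA_k),\quad
-\tfrac18{\rm Tr}([A_k,\mathfrak n]^2),\quad
\tfrac12{\rm Tr}(\mathfrak nF_{12}).
$$
Vacuum values are subtracted from the last two. The Lifshitz and boundary densities are added before they are integrated.

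We write $z=x^1+ix^2=re^{i\theta}$, $\partial=\frac12(\partial_1-i\partial_2)$ and $M=\frac i2(A_1-iA_2)$. The Fubini-Study product and the associated norms are
$$
\langle U,V\rangle_Z=\frac{|Z|^2U^\dagger V-U^\dagger ZZ^\dagger V}{|Z|^4},\qquad
|V|_Z^2=\frac{|Z\wedge V|^2}{|Z|^4},\qquad
\|V\|^2=\int{\rm d}^2x\,|V|_Z^2 .
$$
Using $iA_1=M-M^\dagger$ and $A_2=M+M^\dagger$, the densities become
$$
\begin{aligned}
\mathcal H_{\rm D}&=2|\partial Z|_Z^2+2|\bar\partial Z|_Z^2,\\
\mathcal H_{\rm L}&=-4{\rm Re}\langle\partial Z,MZ\rangle_Z+4{\rm Re}\langle\bar\partial Z,M^\dagger Z\rangle_Z,\\
\mathcal H_{\rm B}&=-4{\rm Re}\langle\partial Z,MZ\rangle_Z-4{\rm Re}\langle\bar\partial Z,M^\dagger Z\rangle_Z,\\
\mathcal H_{\rm ani}&=2|MZ|_Z^2+2|M^\dagger Z|_Z^2,\\
\mathcal H_{\rm pot}&=2|MZ|_Z^2-2|M^\dagger Z|_Z^2=2Z^\dagger[M^\dagger,M]Z/|Z|^2 .
\end{aligned}
$$
If the vacuum is an eigenvector of $M$, the subtractions cancel in $H_{\rm ani}+H_{\rm pot}$. Hence
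$$
H=H_{\rm D}-8{\rm Re}\int{\rm d}^2x\,\langle\partial Z,MZ\rangle_Z+4\nu^2\|MZ\|^2+(\mu^2-\nu^2)H_{\rm pot}. \tag{2.2}
$$

The background of Ref. [15] is $A_1=\kappa(\lambda_1+\lambda_4+\lambda_5)$, $A_2=\kappa(\lambda_2+\lambda_4-\lambda_5)$. In the basis
$$
e_0=e^{3\pi i/4}(0,1,0)^{\rm T},\qquad e_1=e^{\pi i/4}(1,0,0)^{\rm T},\qquad e_2=(0,0,1)^{\rm T},
$$
it gives $Me_0=0$, $Me_1=\kappa e_0$ and $Me_2=\sqrt2\kappa e_1$. This is the annihilation operator of an oscillator truncated to three levels, and the spin nematic vacuum is its ground state. For general $N$ we therefore take an orthonormal basis $e_0,\dots,e_n$, the vacuum $[e_0]$, and
$$
Me_j=\kappa\sqrt j\,e_{j-1},\qquad [M,M^\dagger]=\kappa^2(1-Ne_ne_n^\dagger),\qquad\kappa>0. \tag{2.3}
$$
The commutator is constant except on the top level. Consequently
$$
H_{\rm pot}=2N\kappa^2\Phi,\qquad \Phi=\int{\rm d}^2x\,\frac{|Z_n|^2}{|Z|^2}.
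$$

We call a field *admissible* if it is continuous, locally $H^1$, tends to $[e_0]$ at infinity, and has finite $H_{\rm D}$, $\|MZ\|$ and $\Phi$. All infima are taken over admissible fields. The topological charge is
$$
Q=\frac1\pi\left(\|\partial Z\|^2-\|\bar\partial Z\|^2\right). \tag{2.4}
$$
It equals the intersection number with the hyperplane $Z_0=0$. Thus, for a continuous representative on $\mathbb R^2$, it is the winding number of $Z_0$ on large circles.

From now on the unit of length is $(\kappa\nu^2)^{-1}$, and $M$ denotes the matrix (2.3) with $\kappa=1$. We set
$$
\beta=\nu^{-2},\qquad \gamma=\frac{N(\mu^2-\nu^2)}{2\nu^4},\qquad D=\partial-M .
$$
Completing the square as in Refs. [3, 15], we obtain from Eqs. (2.2) and (2.4) the two identities
$$
H=-2\pi Q+4(1-\beta)\|\partial Z\|^2+4\beta\|DZ\|^2+4\gamma\Phi, \tag{2.5}
$$
$$
H=2\pi(1-2\beta)Q+4J,\qquad J=J_0+\gamma\Phi,\qquad J_0=(1-\beta)\|\bar\partial Z\|^2+\beta\|DZ\|^2. \tag{2.6}
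$$
The region $\mu^2\ge\nu^2\ge1$ is now $\beta\le1$, $\gamma\ge0$.

## 3 Exact solutions of the $SU(N)$ gauged $CP^{N-1}$ NL$\sigma$-model

### 3.1 Exact solutions off the solvable line

For a monic polynomial $p(z)$ of degree $Q\le n$, define
$$
Z^p=\sum_{j=0}^n\frac{p^{(j)}(z)}{\sqrt{j!}}\,e_j . \tag{3.1}
$$
This vector never vanishes, because $p^{(Q)}$ is a nonzero constant. Equation (2.3) and $p^{(n+1)}=0$ give
$$
\bar\partial Z^p=0,\qquad DZ^p=0 .
$$
Hence $Z^p=e^{zM}c$ with $c=Z^p(0)$. Up to a constant factor, every $c\ne0$ occurs. The field has charge $Q$, and it is admissible because $\|MZ^p\|^2=\|\partial Z^p\|^2=\pi Q$ and $\Phi<\infty$. On the solvable line, these are the solutions $e^{zM}c$ of Ref. [15].

If $Q\le n-1$, then $Z^p_n=0$ as well. All three squares in $J$ vanish, so the first variation of $J$ vanishes whatever the signs of their coefficients. Therefore **$Z^p$ is an exact solution for all $\mu^2$ and $\nu^2$ whenever $Q\le N-2$**, and its energy is $2\pi(1-2\nu^{-2})Q$. For $Q=n$ the first variation of $\Phi$ is nonzero, so $Z^p$ is a solution only on the line $\gamma=0$.

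The roots $z_1,\dots,z_Q$ of $p$ are free parameters. When they are far apart, $[Z^p]$ is close near $z_i$ to the unit Skyrmion $[(z-z_i)e_0+e_1]$. Thus up to $N-2$ Skyrmions can be placed anywhere, with no static force between them. For $N=3$ the surviving solution is the embedded $CP^1$ Skyrmion. In general $Z^p$ spans a $CP^Q$.

### 3.2 Optimality of the oscillator background

We now show that Eq. (2.3) is the best possible background for this construction. In this subsection $M$ is an arbitrary matrix. Suppose that $Z=e^{zM}c$ has finite charge $Q\ge1$ and is still a solution for some $\mu^2\ne\nu^2$.

The vector $c$ lies in a single generalized eigenspace of $M$. Otherwise some ratio of components of $Z$ would contain an exponential, and the charge would be infinite. Adding a scalar to $M$ does not change $H$, so we may assume
$$
M^{Q+1}c=0,\qquad e:=M^Qc\ne0 .
$$

Since $Z$ is critical for $J_0$, it must also be critical for $H_{\rm pot}$. This means that $Z(z)$ is an eigenvector of $[M,M^\dagger]$ for every $z$. The eigenvalue $\sigma$ is constant by continuity. Hence $[M,M^\dagger]=\sigma$ on the $M$-invariant space $\mathcal V={\rm span}(c,Mc,\dots,M^Qc)$.

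We have $\sigma|e|^2=|M^\dagger e|^2$, and $M^\dagger e\ne0$ because $e$ lies in the range of $M$. So $\sigma>0$. Induction on $k$ gives
$$
M^kM^\dagger v=M^\dagger M^kv+k\sigma M^{k-1}v\qquad(v\in\mathcal V). \tag{3.2}
$$
In particular, $M^{Q+1}M^\dagger c=(Q+1)\sigma e\ne0$ and $M^{Q+2}M^\dagger c=0$. Thus $M$ has a Jordan chain of length $Q+2$, and **$Q\le N-2$**.

If $Q=N-2$, then $M$ is a single nilpotent Jordan block. The spaces $K_k=\ker M^k$ have dimension $k$, and $K_n=\mathcal V$. Equation (3.2) gives $M^\dagger K_k\subset K_{k+1}$ for $k\le n$, while $MK_{k+1}\subset K_k$.

Choose unit vectors $e_j\in K_{j+1}$ orthogonal to $K_j$. The two inclusions force $Me_j=a_je_{j-1}$, where $a_0=0$ and phases can be chosen so that the other $a_j$ are positive. The commutator gives $a_{j+1}^2-a_j^2=\sigma$ for $j<n$, so $a_j^2=j\sigma$. Hence **the charge $N-2$ is reached only by the background (2.3)**, up to unitary equivalence.

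### 3.3 Least energy in each topological sector

We return to the oscillator background. For $\beta\le1$ and $\gamma\ge0$, Eq. (2.6) shows that $H$ is at least the value in Eq. (1.1) when $Q\ge0$. Equation (2.5) does the same when $Q<0$.

For upper bounds we glue well-separated solitons, as in Ref. [9]. We use three fields:
$$
\begin{array}{llll}
{\rm(a)}& Z=ze_0+e_1, & Q=1, & H=2\pi(1-2\beta),\\
{\rm(b)}& Z=\bar ze_0+\lambda e_1, & Q=-1, & H=2\pi+4\pi\beta\lambda^2,\\
{\rm(c)}& Z=(|z|^2-1)e_0+\bar ze_1, & Q=0, & H=4(1-\beta)\|\partial Z\|^2 .
\end{array}
$$
The energies follow from Eq. (2.5). In case (b), $\partial Z=0$ and $\|MZ\|^2=\pi\lambda^2$. In case (c), a BPS field of the type found in Ref. [4], $DZ=0$ and $\|\partial Z\|=\|MZ\|>0$.

At large $r$ each field is $[e_0+ue_1]$ with $u=O(r^{-1})$ and $\nabla u=O(r^{-2})$. Here $|MZ|_Z\le|u|^2$ and $Z_n=0$, so every term of the density in Eq. (2.2) is $O(r^{-4})$. Cutting $u$ off smoothly between $r=R$ and $r=2R$ therefore preserves $Q$ and changes $H$ by $O(R^{-2})$.

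Energy and charge are additive for truncated fields with disjoint supports. Copies of (a), or of (b) with $\lambda\to0$, thus approach the lower bounds. This proves Eq. (1.1).

If $\nu^2<1$, a truncation of (c) has zero charge and negative energy. Adding arbitrarily many copies to a truncated field of charge $Q$ gives $E_Q=-\infty$.

If $\mu^2<\nu^2$, consider the truncated coherent states
$$
Z_\alpha=\sum_{j=0}^n\frac{\alpha^j}{\sqrt{j!}}\,e_j,\qquad MZ_\alpha=\alpha Z_\alpha-\alpha(Z_\alpha)_ne_n,\qquad\alpha\in\mathbb R .
$$
Their potential energy density obeys
$$
4\beta|MZ|_Z^2+4\gamma\frac{|Z_n|^2}{|Z|^2}\le4(\beta\alpha^2+\gamma)\frac{|Z_n|^2}{|Z|^2}. \tag{3.3}
$$
Since $\gamma<0$, this is negative for small $\alpha\ne0$. The vacuum is therefore not even a local minimum of the potential.

Let $\alpha$ take such a value for $r\le R$ and fall to zero between $R$ and $R+1$. This field has $Q=0$ and $H\le-c_1R^2+c_2R$ with $c_1>0$. Again $E_Q=-\infty$ for every $Q$.

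We conclude that **the energy of a sector is bounded below if and only if $\mu^2\ge\nu^2\ge1$**. This confirms the transition at $\mu^2=\nu^2$ anticipated in Ref. [15]. It also shows that the vacuum minimizes $H$ over all sectors if and only if $\mu^2\ge\nu^2\ge2$.

### 3.4 Classification of the minimizers

Assume $\beta\le1$ and $\gamma\ge0$. Put $\ell=n$ if $\gamma=0$, and $\ell=n-1$ if $\gamma>0$. In the latter case Eqs. (2.5) and (2.6) show that a minimizer has $Z_n\equiv0$.

First let $\nu^2>1$. A minimizer with $Q\ge0$ has $\|\bar\partial Z\|=\|DZ\|=0$. Both derivatives of the map $[e^{-zM}Z]$ then vanish, so this map is constant. Hence $[Z]=[Z^p]$ with $\deg p=Q\le\ell$. Conversely, each such field has $J=0$.

A minimizer with $Q<0$ would have $\|\partial Z\|=\|DZ\|=0$, and hence $\|MZ\|=0$. The only eigenline of $M$ is $[e_0]$, so this is impossible.

Therefore **for $\nu^2>1$ the minimizers are exactly the fields (3.1) with $0\le Q\le\ell$**. In the sector of charge $Q$ they form a copy of $\mathbb C^Q$.

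Now let $\nu^2=1$. By Eq. (2.5), an admissible field is a minimizer exactly when $\|DZ\|=0$ and $\gamma\Phi=0$. Weyl's lemma, applied in affine charts, shows that $[e^{-zM}Z]$ is then antiholomorphic. Holomorphic line bundles on $\mathbb C$ are trivial, so we can choose
$$
Z=e^{zM}P(\bar z), \tag{3.4}
$$
where $P$ is entire, has no zeros, and satisfies $P_j=0$ for $j>\ell$. This is the BPS form of Refs. [5, 15]. We show, with no growth assumption, that $Q\le\ell$ and that $P$ may be taken to be a polynomial.

We use a substitution familiar from the theory of polyanalytic functions [18]. On the circle $|z|=R$, put $\zeta=\bar z$, so that $z=R^2/\zeta$. Then
$$
\zeta^\ell Z_0=F_R(\zeta):=\sum_{j=0}^{\ell}\frac{R^{2j}}{\sqrt{j!}}\,\zeta^{\ell-j}P_j(\zeta). \tag{3.5}
$$
For large $R$, the component $Z_0$ winds $-Q$ times as $\zeta$ goes counterclockwise around the circle. By the argument principle, the entire function $F_R$ has $\ell-Q$ zeros in $|\zeta|<R$. Hence $Q\le\ell$.

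On $|\zeta|=1$ we have $|F_R|\le CR^{2\ell}$. Jensen's formula then bounds the mean of $\log|F_R|$ on $|\zeta|=R$ by $(3\ell-Q)\log R+\log C$. On that circle $[Z]$ is close to $[e_0]$, so
$$
|P|=|e^{-zM}Z|\le C'R^n|Z_0|\le C'R^n|F_R| .
$$
The mean of $\log|P|$ is therefore at most of order $\log R$. The ratios of the components of $P$ thus have Nevanlinna characteristic $O(\log R)$, and such meromorphic functions are rational [19]. After removing a common factor, $P$ is a polynomial.

Every charge $Q\le\ell$ occurs. For $Q\ge0$ we use Eq. (3.1). For $Q<0$ we use
$$
Z=(z+2\bar z^{|Q|})e_0+e_1,
$$
which satisfies $DZ=0$ and has the decay used in Sec. 3.3. Thus **for $\nu^2=1$ the minimizers are exactly the admissible fields (3.4) with $P$ polynomial and $P_j=0$ for $j>\ell$, and they exist exactly for $Q\le\ell$**.

### 3.5 Stability of the exact solutions

For $\mu^2\ge\nu^2\ge1$, the solutions of Sec. 3.1 are minimizers. To treat the other couplings, let $Z=Z^p$ be one of these solutions with $Q\ge1$, and let $V$ have compact support. Then $J[Z+sV]=s^2\mathcal K(V)+O(s^3)$, where
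$$
\mathcal K(V)=(1-\beta)\|\bar\partial V\|^2+\beta\|DV\|^2+\gamma\int{\rm d}^2x\,\frac{|V_n|^2}{|Z|^2}. \tag{3.6}
$$

Suppose $\nu^2<1$. We adapt the large-distance instability of Ref. [8]. Take
$$
V=\chi(\log r-T)\,\bar z^{Q+1}e_0,
$$
with $\chi$ real, smooth and compactly supported. Since $Me_0=0$,
$$
DV=\frac{\chi'}{2z}\,\bar z^{Q+1}e_0,\qquad
\bar\partial V=\left(\frac{\chi'}2+(Q+1)\chi\right)\bar z^Qe_0 .
$$
Moreover, $|e_0|_Z^2=Q^2r^{-2Q-2}(1+O(1/r))$. Therefore
$$
\lim_{T\to\infty}\mathcal K(V)=2\pi Q^2\int{\rm d}t\left[\frac{\chi'^2}{4}-(\beta-1)(Q+1)^2\chi^2\right]. \tag{3.7}
$$
This is negative if $\chi$ varies slowly enough. Widely spaced values of $T$ give disjoint supports. Hence **for $\nu^2<1$ every nonconstant solution of Sec. 3.1 has infinitely many unstable directions**.

Suppose next that $\mu^2<\nu^2$ and $Q=n-1$. Take $V=\chi Z^q$, where $q=z^n$ and $\chi$ is a real cutoff. Then
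$$
\mathcal K(V)=\int{\rm d}^2x\left[\frac14|\nabla\chi|^2|Z^q|_Z^2+\gamma\,n!\,\frac{\chi^2}{|Z|^2}\right].
$$
The components of $Z^p\wedge Z^q$ have degree at most $2n-2$, while $|Z|^4\sim r^{4n-4}$. So $|Z^q|_Z$ is bounded.

Let $\chi$ fall from $1$ to $0$, linearly in $\log r$, between $r=R$ and $r=R^2$. The first term is $O(1/\log R)$, while the second stays below a negative constant. Thus $\mathcal K(V)<0$ for large $R$. This completes the proof that **the solutions of charge $N-2$ are linearly stable exactly for $\mu^2\ge\nu^2\ge1$**.

## 4 Solutions of charge $N-1$ off the solvable line

### 4.1 Axially symmetric solutions

For $\mu^2>\nu^2>1$, that is, for $0<\beta<1$ and $\gamma>0$, the sector $Q=n$ has no minimizer. We show that it nevertheless contains a solution.

Let $Le_j=(n-j)e_j$ and $t=\log r$, and consider
$$
Z=e^{i\theta L}X(t),\qquad X(t)\in S^n\subset\mathbb R^N. \tag{4.1}
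$$
For $N=3$ this is the ansatz of Ref. [15], with $X=(\sin F\sin G,\ \sin F\cos G,\ \cos F)$. Writing $\Pi=1-XX^{\rm T}$, we find
$$
H_{\rm D}=2\pi\int{\rm d}t\left(|\dot X|^2+|\Pi LX|^2\right), \tag{4.2}
$$
$$
J=\frac\pi2\int{\rm d}t\left[(1-\beta)|\dot X-\Pi LX|^2+\beta|\dot X+\Pi LX-2r\Pi MX|^2+4\gamma r^2X_n^2\right]. \tag{4.3}
$$

If $H_{\rm D}$ is finite, then $X$ is uniformly continuous and $\Pi LX\to0$ as $t\to\pm\infty$. The eigenvalues of $L$ are simple, so $X$ tends to a basis vector, up to sign, at each end. If $\|MZ\|$ is also finite, the limit at $+\infty$ is $\pm e_0$.

Let $\mathcal R_k$ be the set of admissible profiles with $X(-\infty)=\pm e_k$. Put $\Lambda=X^{\rm T}LX$. For $X\in\mathcal R_k$, the identity $\dot\Lambda=2\dot X\cdot\Pi LX$ gives, on the disc $B_r$,
$$
\|\partial Z\|_{B_r}^2-\|\bar\partial Z\|_{B_r}^2=\pi\left[\Lambda(\log r)-(n-k)\right]. \tag{4.4}
$$
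In particular, profiles in $\mathcal R_k$ have charge $k$.

We minimize $J$ over $\mathcal R_n$. The difficulty is that charge may collapse into the origin. We exclude this by a strict energy inequality, following the strategy of Brezis and Coron [20] and Melcher [10].

*Compactness.* We claim the following. If $X^i\in\mathcal R_n$, the values $\Phi[X^i]$ are bounded, and
$$
\limsup_iJ_0[X^i]<\pi\beta, \tag{4.5}
$$
then a subsequence converges locally uniformly to some $X\in\mathcal R_n$. Along it, $J_0$ and $\Phi$ are lower semicontinuous.

Indeed, $J_0$ bounds $\|\bar\partial Z\|$ and $\|DZ\|$. It then bounds $\|\partial Z\|$ by Eq. (2.4), and $\|MZ\|$ by the triangle inequality. A subsequence therefore converges locally uniformly and weakly in $H^1_{\rm loc}$. All the integrands involved are nonnegative and convex in $\dot X$. This gives lower semicontinuity, and shows that the limit lies in some $\mathcal R_k$.

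To see that $k=n$, use Eq. (4.4) and $|MZ|_Z\le\sqrt n$:
$$
\sqrt{J_0[X^i]/\beta}\ \ge\ \|\partial Z^i\|_{B_r}-\|MZ^i\|_{B_r}\ \ge\ \sqrt{\pi\Lambda^i(\log r)}-\sqrt{\pi n}\,r .
$$
Letting $i\to\infty$ and then $r\to0$ gives $\limsup J_0\ge\pi\beta(n-k)$. Condition (4.5) forces $k=n$.

*The strict inequality.* We insert a small lump at the center of the exact solution $Y=e^{zM}e_{n-1}$:
$$
Z=\lambda e_n+zY,\qquad 0<\lambda\ll1. \tag{4.6}
$$
This field is holomorphic and, after normalization, has the form (4.1). Put $s=r^2$. Then $|Y|^2=1+y(s)$, where $y=(n-1)s+\cdots$ is a polynomial with nonnegative coefficients. We have $|Z|^2=\lambda^2+s+sy$, and
$$
DZ=Y-\lambda\sqrt n\,e_{n-1},\qquad
Z\wedge DZ=\lambda\,e_n\wedge DZ-\lambda\sqrt n\,z\,Y\wedge e_{n-1}.
$$
The two terms on the right of the last equation are orthogonal, so
$$
\|DZ\|^2=\pi\lambda^2\int_0^\infty{\rm d}s\,\frac{(1-\lambda\sqrt n)^2+(1+ns)y}{(\lambda^2+s+sy)^2},\qquad
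\Phi=\pi\lambda^2\int_0^\infty\frac{{\rm d}s}{\lambda^2+s+sy}.
$$
Dropping $sy$ from the denominator bounds the contribution of $(1-\lambda\sqrt n)^2$ by $\pi(1-\lambda\sqrt n)^2$. The remaining two integrands are $O(1/(\lambda^2+s))$ for $s\le1$ and $O(s^{-2})$ for $s\ge1$. Thus the profile lies in $\mathcal R_n$, and
$$
J\le\pi\beta(1-2\sqrt n\,\lambda)+O\!\left(\lambda^2\log(1/\lambda)\right)<\pi\beta \tag{4.7}
$$
for small $\lambda$. A minimizing sequence therefore satisfies the hypotheses of the claim, and $J$ attains its minimum on $\mathcal R_n$.

*The field equation.* The minimizer solves the radial Euler-Lagrange equations, so it is smooth for $r>0$. The ansatz (4.1) is the fixed set of the compact group generated by
$$
Z(z)\mapsto e^{-i\alpha L}Z(e^{i\alpha}z),\qquad Z(z)\mapsto\overline{Z(\bar z)}. \tag{4.8}
$$
These maps preserve $H$. By symmetric criticality [21], the full field equation holds for $z\ne0$.

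That equation has the form $\Delta\mathfrak n=f(\mathfrak n,\nabla\mathfrak n)$, with $f$ smooth and at most quadratic in $\nabla\mathfrak n$. Since $H_{\rm D}$ is finite, a logarithmic cutoff shows that it holds weakly across the origin. Continuous $H^1$ solutions of such systems are smooth [22].

Finally, $J>0$ by Sec. 3.4, and $J<\pi\beta$ by Eq. (4.7). Inserting these bounds in Eq. (2.6) gives Eq. (1.2). Thus **for all $\mu^2>\nu^2>1$ there is a smooth axially symmetric solution of charge $N-1$**. Its energy exceeds that of $N-1$ infinitely separated unit Skyrmions.

### 4.2 Instability near the solvable line

Fix $0<\beta<1$. Let $Z^\gamma$ be any minimizer on $\mathcal R_n$, and let $Z^*$ be the field (3.1) with $p=z^n$. Since $J_0[Z^*]=0$, minimality gives
$$
J_0[Z^\gamma]+\gamma\Phi[Z^\gamma]\le\gamma\Phi[Z^*]. \tag{4.9}
$$
The compactness claim therefore applies to every sequence $\gamma\downarrow0$. Any limit has $J_0=0$ and takes the value $[e_n]$ at the origin, so it equals $[Z^*]$ by Sec. 3.4. Lower semicontinuity and Eq. (4.9) then give
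$$
[Z^\gamma]\to[Z^*]\ \text{pointwise},\qquad \Phi[Z^\gamma]\to\Phi[Z^*],\qquad J_0[Z^\gamma]=o(\gamma). \tag{4.10}
$$

Now deform the solution by
$$
g_a=1+a\,e_0e_n^\dagger,\qquad a\in\mathbb C .
$$
On $Z^*$, this replaces $z^n$ by $z^n+a\sqrt{n!}$, so it splits the Skyrmion into $n$ constituents. The matrix $g_a$ fixes $e_0$ and commutes with both $\bar\partial$ and $D$. Hence $g_aZ$ is admissible, and $J_0[g_aZ]$ is obtained from $J_0[Z]$ by replacing the Fubini-Study metric with its pullback under $g_a$.

That metric depends smoothly on $a$, and $CP^n$ is compact. Therefore
$$
\left|\partial_a\partial_{\bar a}J_0[g_aZ^\gamma]\right|_{a=0}\le CJ_0[Z^\gamma]=o(\gamma). \tag{4.11}
$$
For a representative with $|Z|=1$, direct differentiation gives
$$
\partial_a\partial_{\bar a}\Phi[g_aZ]\big|_{a=0}=\int{\rm d}^2x\,|Z_n|^4\left(2|Z_0|^2-1\right).
$$
The integrand is bounded in modulus by $|Z_n|^2$. By Eq. (4.10) and the generalized dominated convergence theorem, the integral for $Z^\gamma$ converges to the one for $Z^*$. The latter is
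$$
I_n=\pi(n!)^2\int_0^\infty{\rm d}s\left(\frac{2s^n}{S^3}-\frac1{S^2}\right),\qquad
S(s)=\sum_{j=0}^n\binom nj^2j!\,s^{n-j}.
$$
Integrating by parts and using $sS'\ge ns^n$, we obtain
$$
\int_0^\infty\frac{{\rm d}s}{S^2}=2\int_0^\infty\frac{sS'}{S^3}\,{\rm d}s\ge2n\int_0^\infty\frac{s^n}{S^3}\,{\rm d}s .
$$
Since $n\ge2$, it follows that $I_n<0$. Together with Eq. (4.11), this yields
$$
\partial_a\partial_{\bar a}H[g_aZ^\gamma]\big|_{a=0}=4\gamma I_n+o(\gamma)<0 \tag{4.12}
$$
for small $\gamma$. By the rotation symmetry in Eq. (4.8), the energy depends only on $|a|$, so it decreases at second order in every direction of $a$. Hence **for each $\nu^2>1$, the axially symmetric solution is unstable to fission when $\mu^2-\nu^2>0$ is sufficiently small**.

## 5 Conclusion

We have identified the background of the chiral $CP^2$ model with a truncated annihilation operator and extended it to all $N\ge3$. The extended model has exact multi-Skyrmions of every charge up to $N-2$, for all couplings and with arbitrary constituent positions. We have also determined the least energy and the minimizers of every topological sector.

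For the model of Ref. [15], the two sides of the solvable line behave differently. For $\mu^2<\nu^2$ the spin nematic vacuum is unstable. For $\mu^2>\nu^2>1$ the only soliton that minimizes the energy of its sector is the exact unit Skyrmion. The axially symmetric solution of charge two exists there, but it costs more energy than two separated unit Skyrmions. The numerical solutions tabulated in Ref. [15] have $\nu^2=0.1$, $0.3$ and $0.8$, so they lie in the phase where the energy of every sector is unbounded below.

Some questions remain open. Our existence proof for charge $N-1$ needs $\nu^2>1$, so it does not cover those tabulated values. We have proved that this solution is not a minimizer throughout $\mu^2>\nu^2>1$, but we have proved its linear instability only near the solvable line. Our classification concerns minimizers and does not exclude other solutions of higher charge. Finally, we have not determined the extended ground states that replace the vacuum outside $\mu^2\ge\nu^2\ge2$.
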